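\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\calc{\mathcal C}
\def\calp{\mathcal P}
\def\call{\mathcal L}
\def\calk{\mathcal K}
\def\calu{\mathcal U}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\title{Analytic smoothing of delay transition semigroups\\ and analytic solutions of semilinear Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

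\begin{document}
\maketitle

\begin{abstract}
The transition semigroup of a stochastic delay equation lacks the strong Feller property before the delay has elapsed, and it may lack it at all times if the diffusion coefficient depends on the past. We prove that, for analytic coefficients, it nevertheless maps every bounded Borel function of a nondegenerate finite dimensional projection of the trajectory into a real analytic function of the whole initial trajectory, with explicit bounds on the derivatives of all orders. Both drift and diffusion may depend nonlinearly on the past. We then prove that semilinear Kolmogorov equations with an analytic nonlinearity have analytic solutions on every time horizon. The related control problems have analytic value functions, analytic optimal feedbacks and strongly solvable closed loop equations.
\end{abstract}

\section{Introduction}

We study the stochastic delay equation in $\R^n$
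\begin{equation}\label{sde}
\left\{\begin{array}{l}
dy(s)=Ly_s\,ds+G\big[b(s,y_s)\,ds+\sigma(s,y_s)\,dW_s\big],\qquad s\in[t,T],\\
y_t=x\in\calc:=C([-d,0],\R^n).
\end{array}\right.
\end{equation}
Here $y_s(\theta)=y(s+\theta)$, the map $L:\calc\to\R^n$ is linear and bounded, $W$ is a Wiener process in $\R^m$ with $m\le n$, $G$ is the inclusion of $\R^m$ as the first $m$ coordinates, and $\sigma$ is an invertible $m\times m$ matrix. The process $(y_s)$ is Markov, with transition semigroup $P_{t,s}[\phi](x)=\E\phi(y_s)$. For $s-t<d$ a piece of $x$ is still part of $y_s$, which rules out the strong Feller property. If $\sigma$ depends on the past, it can even happen that $x$ is recovered from $y_s$ at every later time, see \cite{Sch}.

Masiero and Tessitore \cite{MT} showed that some smoothing survives on the \emph{special functions}
\begin{equation}\label{special}
\phi=\bar\phi\circ\calp,\qquad \calp x=\int_{[-d,0]}\mu(d\theta)\,x(\theta)\in\R^k,
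\end{equation}
where $\mu$ is a finite matrix valued measure. They obtain one derivative when the noise is additive and $b$ depends on the past through the same map $\calp$. With it they solve semilinear Kolmogorov equations in which $b=0$ and the nonlinearity does not depend on $x$. As they point out, the semigroup does not preserve the class \eqref{special}, so the smoothing cannot be iterated.

This leaves the question of how much of the regularity theory of uniformly parabolic equations is true in the presence of delay. Without delay, the strongest statement of that theory is that analytic coefficients give solutions that are analytic in space, see \cite{Fr,BaTa}. We prove this statement for \eqref{sde}. Our assumption is that $b$ and $\sigma$ are bounded and holomorphic on a tube $\{\|\im x\|<\rho_*\}$ around $\calc$. They need not be related to $\calp$, nor depend on finitely many functionals. A scalar example is $\sigma(x)=2+\int\sin(x(0)-x(\theta))\,\nu(d\theta)$, with any probability measure $\nu$ on $[-d,0]$.

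Our first result, Theorem \ref{th-lin}, says that $P_{t,T}[\phi]$ is holomorphic on a tube for every bounded Borel $\bar\phi$, as soon as $\calp y_T$ has a density in the Ornstein--Uhlenbeck case $b=0$, $\sigma=I$. The density of $\calp y_T$ is then analytic too. For instance, if $\mu(\{0\})G$ is invertible, the width of the tube does not depend on $t$ and
\begin{equation}\label{intro-est}
\|\nabla^jP_{t,T}[\phi](x)\|\le C^j\Big(\frac{\sqrt{j!}}{(T-t)^{j/2}}+j!\Big)\|\bar\phi\|_\infty,\qquad j\ge1 .
\end{equation}
These are Fr\'echet derivatives in all the directions of $\calc$. The first term is the sharp bound for the heat semigroup.

Our second result concerns the semilinear Kolmogorov equation
\begin{equation}\label{kolmo}
-\frac{\partial v}{\partial t}=\mathcal A_tv+\psi(t,x,v,\nabla^\sigma v),\qquad v(T,\cdot)=\phi .
\end{equation}
Here $\mathcal A_t$ is the formal generator of \eqref{sde} and $\nabla^\sigma v=\sigma^TG^T\nabla_0v$, where $\nabla_0v$ is the mass at $\theta=0$ of the measure $\nabla v\in\calc^*$. Theorem \ref{th-sem} says that, if $\psi$ is analytic and Lipschitz on a tube, then $v(t,\cdot)$ is analytic on $\calc$ for every $t<T$, with no smallness condition on $T$ or on the data. The final datum can be an analytic function or, when $\mu(\{0\})G$ is invertible, a Lipschitz special function. For additive noise the special function can be merely Borel. In particular $v(t,\cdot)$ is determined by its derivatives at one trajectory.

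To our knowledge, the previous results for equations with general memory stop at $C^\infty$ regularity. Smooth densities for elliptic hereditary equations go back to Kusuoka and Stroock \cite{KS}; see \cite{Ta} for joint laws and \cite{BM,CE,ORS} for degenerate noise. Equation \eqref{kolmo} is solved in $C^1$ for differentiable data in \cite{FMT}, and classical solutions for additive noise and twice differentiable data are built in \cite{FZ,MOTZ}. Partial smoothing of Ornstein--Uhlenbeck semigroups has been extended to state dependent costs in \cite{GM} and to Volterra equations in \cite{BdF}. Smoothing of first and second order is obtained in \cite{BT} for coefficients depending on one integral of the path, and in \cite{Pa} for Volterra equations. These works ask less of the coefficients than we do, and our theorems do not contain theirs.

Analyticity cannot be obtained by differentiating the solution of \eqref{sde} with respect to $x$, because with multiplicative noise the $j$-th moment of the first derivative can grow like $e^{cj^2}$. Instead we run an Euler scheme in the complex domain and add a singular imaginary drift that keeps it inside the tube. A complex Girsanov weight compensates for this drift, at a cost that does not depend on the mesh. The outcome is a class of functions, holomorphic in the past, on which the scheme smooths as the heat semigroup does. Unlike \eqref{special}, this class is preserved, so the nonlinear problem can be solved in it. Several ingredients have earlier sources. Complex diffusions and complex shifts of the Wiener measure appear in \cite{Do,MaTa}, strong feedback paid for by the Girsanov theorem is used for delay equations in \cite{HMS}, path dependent equations are frozen on a time grid in \cite{BLT}, and strips of width $\sqrt t$ are used for nonlinear parabolic equations in \cite{GK}.

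Finally we consider control problems in which $dW_s$ in \eqref{sde} is replaced by $u(s)\,ds+dW_s$ and the running cost depends on the past trajectory. The optimal control turns out to be unique and to be given by an analytic feedback, and the closed loop equation has a unique strong solution.

Section \ref{sec-lin} treats special functions, and Section \ref{sec-hol} extends the smoothing to functions holomorphic in the past. Equation \eqref{kolmo} is solved in Section \ref{sec-kol}. Section \ref{sec-con} contains the application to control.

\section{Partial smoothing of nonlinear delay transition semigroups}\label{sec-lin}

For a real Banach space $V$ we set $V_\rho=\{x+ih:\ x,h\in V,\ \|h\|<\rho\}$. We write $H^\infty(O)$ for the space of bounded holomorphic functions on $O$, and we call a function on $V_\rho$ \emph{real} if it is real on $V$. Besides the Cauchy estimates we use two facts, valid also on products of tubes. Both follow by restriction to the complex lines $\zeta\mapsto x+\zeta h$.
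\begin{itemize}
\item (Vitali) A bounded sequence in $H^\infty(V_\rho)$ that converges on $V$ converges pointwise on $V_\rho$, together with its directional derivatives, to an element of $H^\infty(V_\rho)$.
\item (Schwarz) If $f\in H^\infty(V_\rho)$ and $0<\alpha<1$, then $|f(x+ih)-f(x)|\le2\alpha\|f\|_\infty$ on $V_{\alpha\rho}$. For real $f$ this bounds $\im f$.
\end{itemize}
Dot products and transposes involve no conjugation. On $\R^n=\R^m\times\R^{n-m}$, and on other products, we use the maximum of the norms of the factors. The constants $c,C>0$ depend only on the data, including $T$ and $\calp$. They never depend on $t$ or on the partition $\pi$ introduced below.

\begin{hypothesis}\label{hyp}
The maps $b$ and $\sigma$ are continuous on $[0,T]\times\calc$, and $\sigma^{-1}$ is bounded there. For some $\rho_*>0$, the functions $b(s,\cdot)$ and $\sigma(s,\cdot)$ extend to $H^\infty(\calc_{\rho_*})$, with norms bounded in $s$.
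\end{hypothesis}

This hypothesis is in force throughout. After decreasing $\rho_*$, we may assume that on the tube $\sigma^{-1}$ and the first two derivatives of $b,\sigma$ are bounded, that $\re(\sigma\sigma^T)\ge cI$, and that $|\im\sigma(s,x)|\le C\|\im x\|$.

Let $\Gamma$ be the fundamental matrix of $\dot y=Ly_s$, with $\Gamma(0)=I$ and $\Gamma=0$ at negative times. Set
\[
K(s)=\int_{[-d,0]}\mu(d\theta)\,\Gamma(s+\theta)G,\qquad \bar Q_\tau=\int_0^\tau K(s)K(s)^T\,ds .
\]
The function $K$ is right continuous and of bounded variation, and $K(0)=\mu(\{0\})G$. The matrix $\bar Q_\tau$ is the covariance of $\calp y_{t+\tau}$ when $b=0$ and $\sigma=I$. Let $q_\tau^2$ be its smallest eigenvalue, and put
\[
\kappa_\tau=|K(0)|+\Var_{[0,\tau)}K,\qquad \omega_\tau=\frac1{q_\tau}+\frac{\tau^{3/2}\kappa_\tau}{q_\tau^2}.
\]
Notice that $q_\tau\le\kappa_\tau\sqrt\tau\le C\sqrt\tau$. From now on $\tau=T-t$.

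\medskip
We first remove the linear drift. Let $E=C([-d,T],\R^n)$ and $w^t=w(\cdot\wedge t)$. The Volterra operator $(Sw)(s)=w(s)-\int_0^{s\vee0}Lw_{s'}\,ds'$ is an isomorphism of $E$, and both $S$ and $S^{-1}$ are nonanticipative. Extend $y$ as a constant before time $t-d$ and put $X=Sy$. Then
\begin{equation}\label{red}
dX(s)=G\big[b(s,X)\,ds+\sigma(s,X)\,dW_s\big],\quad s\in[t,T],\qquad X^t=w^t,
\end{equation}
where $w^t$ depends linearly on $x$ and $\|w^t\|\le C\|x\|$. Here we write $b(s,w)$ for $b(s,(S^{-1}w)_s)$, and similarly for all the other data. We decrease $\rho_*$ again so that the above bounds hold on $E_{\rho_*}$. It is enough to prove our estimates for functions of $w\in E$. In doing so we only use that the coefficients of \eqref{red} are nonanticipative, Borel in time, holomorphic in $w$, and satisfy these bounds.

We have $\calp y_T=\Pi X$ with $\Pi w=\calp(S^{-1}w)_T$. If $f\in C([-d,T],\R^m)$ vanishes on $[-d,t]$, the variation of constants formula gives
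\begin{equation}\label{Pi}
\Pi Gf=\int_t^TK(T-s)\,df(s)=K(0)f(T)+\int_{(0,\tau)}dK(s)\,f(T-s),\qquad |\Pi Gf|\le\kappa_\tau\|f\| .
\end{equation}

Next we introduce the Euler scheme. Let $\pi=\{0=t_0<t_1<\dots\}$ be a partition of $[0,T]$. Let $\chi_j$ be the continuous function that equals $0$ before $t_{j-1}$, equals $1$ after $t_j$, and is affine in between. Define
\[
J_j(w,\xi)=\big(w+\chi_jG(\xi-G^Tw),\ \xi\big),\qquad (w,\xi)\in E\times\R^m .
\]
This is a linear contraction. For $r\le\rho$ it maps $O_{\rho,r}:=E_\rho\times(\R^m)_r$ into itself. The scheme started at time $t$ is the process $\Xi_s=(\hat X_s,\xi_s)$ in $E\times\R^m$ such that, between two nodes, $\hat X_s$ is constant and
\[
d\xi_s=b(s,\hat X_s)\,ds+\sigma(s,\hat X_s)\,dW_s,
\]
while $\Xi_{t_j}=J_j\Xi_{t_j-}$ at the nodes $t_j>t$. Thus $\xi$ is the present value and $\hat X$ is the stored polygonal past. If $\Xi_t=(w^t,G^Tw(t))$, the usual Gronwall argument shows that, as the mesh $|\pi|$ tends to $0$,
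\begin{equation}\label{euler}
\sup_{s\in[t,T]}\big(\|\hat X_s-X^s\|+|\xi_s-G^TX(s)|\big)\to0\quad\text{in }L^2(\Omega).
\end{equation}

If $(t,s)$ contains no node, the transition operator of $\Xi$ is
\begin{equation}\label{kernel}
P^\pi_{t,s}F(w,\xi)=\int_{\R^m}\mathsf g_{t,s}(w;\xi'-\xi)\,\tilde F(w,\xi')\,d\xi' .
\end{equation}
Here $\tilde F=F\circ J_j$ if $s=t_j$ and $\tilde F=F$ otherwise, and $\mathsf g_{t,s}(w;\cdot)$ is the Gaussian density with mean $\int_t^sb(s',w)\,ds'$ and covariance $\int_t^s\sigma\sigma^T(s',w)\,ds'$. In general $P^\pi_{t,s}$ is a composition of such operators.

Since $\re(\sigma\sigma^T)\ge cI$, formula \eqref{kernel} makes sense for complex $(w,\xi)$. Let $\rho\le\rho_*$. If $F\in H^\infty(O_{\rho,r})$ with $0<r\le\rho$, then $P^\pi_{t,s}F$ is holomorphic on $E_\rho\times\C^m$. The same is true if $F$ is a bounded Borel function of $\xi\in\R^m$ alone, and by convention $H^\infty(O_{\rho,0})$ denotes the space of these functions. Between the nodes $U(t)=P^\pi_{t,s}F$ solves, in the form integrated in time,
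\[
\partial_tU+\call_tU=0,\qquad \call_t=\tfrac12\operatorname{Tr}\big(\sigma\sigma^T(t,w)\nabla^2_\xi\big)+b(t,w)\cdot\nabla_\xi,
\]
and at the nodes $U(t_j-)=U(t_j)\circ J_j$. If $r>0$, a shift of the contour in \eqref{kernel} shows that $U$ is bounded on $O_{\rho,r}$ up to time $s$ and attains its final value there. This bound may grow exponentially with the number of nodes. The next lemma replaces it by a uniform one.

\begin{lemma}\label{lem-conf}
For every $N\ge6$ there are $\rho_0\in(0,\rho_*\wedge1)$ and $C$ with the following property. Let $t<t_*\le T$, $\rho\le\rho_0$ and $(w,\xi)\in O_{\rho,\rho}$. Let $h\in H^1([t,t_*],\R^m)$ and $\eps>0$ satisfy $h(t)=\im\xi$ and $\|h\|_\infty+\eps<\rho$. Set
\[
\Lambda=1+\int_t^{t_*}|\dot h|^2\,ds+\frac{(t_*-t)\rho^4}{\eps^2}.
\]
Then there is a progressively measurable $\C^m$-valued process $\vartheta$ such that the scheme $\Xi$ started from $(w,\xi)$, with $dW$ replaced by $dW+\vartheta\,ds$, satisfies
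\begin{equation}\label{conf}
|\im\xi_s-h(s)|<\eps\ \text{ on }[t,t_*],\qquad \E\,e^{NA_{t_*}}\le e^{C\Lambda},\quad\text{where } A_s=\int_t^s(1+|\vartheta|^2)\,ds'.
\end{equation}
Moreover, for every $F\in H^\infty(O_{\rho,\rho})$,
\begin{equation}\label{shift}
|P^\pi_{t,t_*}F(w,\xi)|\le e^{C\Lambda}\,\|F(\Xi_{t_*})\|_{L^\infty(\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
For $|\eta|<\eps$ let $\Phi(\eta)=-\log(1-|\eta|^2/\eps^2)$. Distinguishing whether or not $|\eta|^2\le\eps^2/2$, we get
\[
\nabla^2\Phi=\frac{2}{\eps^2-|\eta|^2}I+\nabla\Phi\,\nabla\Phi^T\le\big(4\eps^{-2}+2|\nabla\Phi|^2\big)I .
\]
Take $\gamma=C_0\rho^2$, with $C_0$ such that $\gamma\ge3|\im\sigma|^2$ on $E_\rho$ in the Hilbert--Schmidt norm. Put $\eta_s=\im\xi_s-h(s)$ and use the feedback
\[
\vartheta=i\sigma^{-1}\big(\dot h-\im b-\gamma\nabla\Phi(\eta)\big),
\]
with coefficients evaluated at $(s,\hat X_s)$. Then $\eta_t=0$ and $d\eta=-\gamma\nabla\Phi(\eta)\,ds+\im\sigma\,dW$. This equation has a locally Lipschitz drift. Solving it from node to node defines $\Xi$ until $|\eta|$ reaches $\eps$, and up to that time $\Xi\in O_{\rho,\rho}$. By It\^o's formula the drift of
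\[
M_s=\exp\Big(\Phi(\eta_s)+\frac\gamma2\int_t^s|\nabla\Phi(\eta)|^2\,ds'-\frac{\gamma(s-t)}{\eps^2}\Big)
\]
is at most $M_s\big[(\frac32|\im\sigma|^2-\frac\gamma2)|\nabla\Phi|^2+(2|\im\sigma|^2-\gamma)\eps^{-2}\big]\le0$. So $M$ is a positive supermartingale. Hence $|\eta|$ never reaches $\eps$, and
\[
\E\exp\Big(\frac1{2\gamma}\int_t^{t_*}|\gamma\nabla\Phi(\eta)|^2\,ds\Big)\le\exp\big(\gamma(t_*-t)\eps^{-2}\big).
\]
We have $1+|\vartheta|^2\le C_1(1+|\dot h|^2+|\gamma\nabla\Phi|^2)$. Choose $\rho_0$ so small that $2\gamma C_1N\le1$. Jensen's inequality with the exponent $2\gamma C_1N$ now gives \eqref{conf}.

Let $U(s)=P^\pi_{s,t_*}F$. As $U$ is holomorphic, It\^o's formula gives $dU(s,\Xi_s)=\sigma^T\nabla_\xi U\cdot(dW+\vartheta\,ds)$, with no jumps at the nodes. Therefore $\mathcal E_sU(s,\Xi_s)$ is a local martingale, where
\[
\mathcal E_s=\exp\Big(-\int_t^s\vartheta\cdot dW-\frac12\int_t^s\vartheta\cdot\vartheta\,ds'\Big).
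\]
If $\mathcal M$ is the stochastic exponential of $-4\int\re\vartheta\cdot dW$, then $|\mathcal E|^2\le\mathcal M^{1/2}e^{3A}$. Thus $\E|\mathcal E|^2\le(\E e^{6A_{t_*}})^{1/2}$ at every stopping time. Since $U$ is bounded, we get $U(t,w,\xi)=\E[\mathcal E_{t_*}F(\Xi_{t_*})]$, and \eqref{shift} follows.
\end{proof}

To apply \eqref{shift} to measurable functions, we split them into pieces each of which decays in some imaginary direction.

\begin{lemma}\label{lem-freq}
There are finitely many unit vectors $e_\nu\in\R^k$ such that, for every $a>0$, every bounded Borel function $f$ on $\R^k$ has a decomposition $f=f_0+\sum_{p\ge0}\sum_\nu f_{\nu,p}$ with the following properties. Each term is the convolution of $f$ with a Schwartz function that does not depend on $f$ and has compactly supported Fourier transform. In particular it is entire and bounded on every tube. The partial sums in $p$ are bounded by $C\|f\|_\infty$ on $\R^k$ and converge to $f$ at its Lebesgue points. Finally, with $C=C(k)$,
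\[
|f_0(z)|\le C\|f\|_\infty\ \text{ if }|\im z|\le\frac a{16},\qquad
|f_{\nu,p}(z)|\le Ce^{-2^p/5}\|f\|_\infty\ \text{ if }|\im z-ae_\nu|\le\frac a{16}.
\]
\end{lemma}

\begin{proof}
Write $\varphi(z)=(2\pi)^{-k}\int e^{i\zeta\cdot z}\hat\varphi(\zeta)\,d\zeta$ and $\varphi^R=R^k\varphi(R\,\cdot)$. Let $\hat\varphi_0$ be smooth, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. By a partition of unity, $\hat\varphi_0(\cdot/2)-\hat\varphi_0=\sum_\nu\hat\varphi_\nu$, where $\hat\varphi_\nu$ is supported in $\{|\zeta|\le4,\ \zeta\cdot e_\nu\ge\frac12\}$. Put $f_0=\varphi_0^{1/a}*f$ and $f_{\nu,p}=\varphi_\nu^{2^p/a}*f$. The partial sums are the functions $\varphi_0^{2^p/a}*f$, so only the last bound needs a proof.

If $|\eta-2^pe_\nu|\le2^p/16$, then $\zeta\cdot\eta\ge2^p/4$ on the support of $\hat\varphi_\nu$. The Fourier transform of $\varphi_\nu(\cdot+i\eta)$ is $e^{-\zeta\cdot\eta}\hat\varphi_\nu$. Estimating $k+1$ of its derivatives, we get $\|\varphi_\nu(\cdot+i\eta)\|_{L^1}\le C2^{p(k+1)}e^{-2^p/4}$. It remains to take $\eta=2^p\im z/a$.
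\end{proof}

\begin{theorem}\label{th-lin}
Assume Hypothesis \ref{hyp} and $q_\tau>0$. Let $\phi=\bar\phi\circ\calp$ with $\bar\phi$ bounded and Borel. Then $P_{t,T}[\phi]$ extends holomorphically to the tube $\|\im x\|<cq_\tau/\sqrt\tau$, where
\begin{equation}\label{main-lin}
|P_{t,T}[\phi](x)|\le C\exp\big(C\omega_\tau^2\|\im x\|^2\big)\|\bar\phi\|_\infty .
\end{equation}
In particular, for $x\in\calc$ and $j\ge1$,
\begin{equation}\label{der-lin}
\|\nabla^jP_{t,T}[\phi](x)\|\le C^j\Big(\sqrt{j!}\;\omega_\tau^j+j!\,\big(\sqrt\tau/q_\tau\big)^j\Big)\|\bar\phi\|_\infty .
\end{equation}
The same is true of $\E[\phi(y_T)\exp(-\int_t^Tg_0(s,y_s)\,ds)]$ if $g_0$ is a scalar function satisfying the conditions imposed on $b$. Moreover $\calp y_T$ has a density, which is jointly holomorphic in $x$ and in its argument on the tube of width $cq_\tau/\sqrt\tau$ around $\calc\times\R^k$.

If instead $q_\tau=0$, then $\calp y_T$ has no density.
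\end{theorem}

\begin{proof}
We work with \eqref{red} and put $H(w)=\exp(-\int_t^Tg_0(s,w)\,ds)$. Let $a>0$, let $e\in\R^k$ with $|e|\le1$, and let $w\in E_{c_1a}$, where $c_1=1/(32(1+\|\Pi\|))$. We apply Lemma \ref{lem-conf}, with $N=6$ and $t_*=T$, at the point $(w^t,G^Tw(t))$. We choose
\[
\dot h(s)=aK(T-s)^T\bar Q_\tau^{-1}e,\qquad \eps=\frac a{64\kappa_\tau},\qquad \rho=C_2\frac{a\sqrt\tau}{q_\tau}.
\]
Then $\int|\dot h|^2\le a^2/q_\tau^2$. Since $q_\tau\le\kappa_\tau\sqrt\tau\le C\sqrt\tau$, the assumptions of the lemma hold if $C_2$ is large and $a\le cq_\tau/\sqrt\tau$. Moreover $\Lambda\le1+Ca^2\omega_\tau^2$.

Take a partition that contains $t$ and satisfies $|\pi|^{1/2}a/q_\tau\le\eps$. Then
\[
\im\hat X_T=\im w^t+G\big(h(\cdot\vee t)-h(t)\big)+G\tilde h,
\]
where $\tilde h$ vanishes on $[-d,t]$ and $\|\tilde h\|\le2\eps$. By \eqref{Pi}, $\Pi$ maps the middle term to $ae$, and it maps each of the other two to a vector of length at most $a/32$. Hence $|\im\Pi\hat X_T-ae|\le a/16$.

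Let $f$ be entire on $\C^k$ and bounded on every tube. Apply \eqref{shift} to $F=(f\circ\Pi)H$ and let $|\pi|\to0$. By \eqref{euler} and Vitali's theorem, the function $w\mapsto\E[f(\Pi X)H(X)]$ extends to $H^\infty(E_{c_1a})$, with norm at most
\begin{equation}\label{piece}
Ce^{Ca^2\omega_\tau^2}\sup\{|f(z)|:\ |\im z-ae|\le a/16\}.
\end{equation}

Now let $\bar\phi$ be continuous and decompose it by Lemma \ref{lem-freq}. Use \eqref{piece} with $e=0$ for $\bar\phi_0$ and with $e=e_\nu$ for $\bar\phi_{\nu,p}$. The resulting series converges in $H^\infty(E_{c_1a})$. So $\E[\bar\phi(\Pi X)H(X)]$ has an extension to $E_{c_1a}$ bounded by $Ce^{Ca^2\omega_\tau^2}\|\bar\phi\|_\infty$. By Vitali's theorem, the class of functions with $|\bar\phi|\le1$ for which such an extension exists, with bound $Ce^{Ca^2\omega_\tau^2}$, is closed under pointwise limits. It therefore contains all Borel functions with $|\bar\phi|\le1$.

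The extensions for different values of $a$ agree, and letting $a$ decrease to $\|\im w\|/c_1$ gives \eqref{main-lin}. The Cauchy estimates with radius $\min(\sqrt j/\omega_\tau,\,cq_\tau/(2\sqrt\tau))$ give \eqref{der-lin}.

For the density take $H=1$, $a=cq_\tau/\sqrt\tau$, $f(z)=e^{i\zeta\cdot z}$ and $e=\zeta/|\zeta|$. The supremum in \eqref{piece} is $e^{-15a|\zeta|/16}$. Fourier inversion yields a density that is holomorphic on $E_{c_1a}\times(\R^k)_{a/2}$.

Finally, if $q_\tau=0$, there is a unit vector $e$ with $e^TK=0$ a.e.\ on $(0,\tau)$. By \eqref{Pi}, $e\cdot\Pi X=e\cdot\Pi w^t$ is deterministic.
\end{proof}

\begin{remark}
If $k=m$ and $\mu(\{0\})G$ is invertible, as under assumption (A1) of \cite{MT}, then $q_\tau\asymp\tau^{1/2}$ and we obtain \eqref{intro-est}. Under assumption (A2) of \cite{MT} we have $K(s)=sf_0+o(s)$ with an invertible matrix $f_0$, so $\omega_\tau\asymp\tau^{-3/2}$. The same rate holds for Langevin equations with delayed forces, when $\calp$ gives the present velocity and position. This exponent cannot be improved. For $dy=dW$ and $\calp x=\int_{-d}^0x(\theta)\,d\theta$, the variance of $\calp y_T$ is $\tau^3/3$ for $\tau\le d$, so for $\bar\phi=\operatorname{sgn}$ the gradient at $0$ is of order $\tau^{-3/2}$. This is also the rate given by the proof of \cite[Theorem 2.2]{MT}, although the statement there reads $\tau^{-1}$.
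\end{remark}

\begin{remark}
Without ellipticity, even an analytic datum need not stay analytic. For $dy=y\,dW$ and $\phi=\sin$, the derivative of odd order $j$ of $P_{t,T}[\phi]$ at $0$ has modulus $e^{j(j-1)\tau/2}$.
\end{remark}

\section{From special functions to functions holomorphic in the past}\label{sec-hol}

A fixed point argument needs a smoothing estimate in which no width is lost. The next proposition shows that the width $\rho$ in the past is kept, while the width $r$ in the present grows. For a function $U$ of $(w,\xi)$ at time $t$ we write
\[
DU=\big(U,\ \sigma(t,w)^T\nabla_\xi U\big).
\]

\begin{proposition}\label{prop}
Let $\rho\le\rho_0$, $0\le r\le\rho/4$ and $0<\ell:=\sqrt{s-t}\le\rho/4$. For every $F\in H^\infty(O_{\rho,r})$,
\[
|P^\pi_{t,s}F|\le C\|F\|_\infty\ \text{ on }O_{\rho,r+\ell},\qquad
|DP^\pi_{t,s}F|\le\frac C{\sqrt{s-t}}\|F\|_\infty\ \text{ on }O_{\rho,r+\ell/2}.
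\]
The constant does not depend on $\rho$, $r$, $t$, $s$ or $\pi$.
\end{proposition}

\begin{proof}
Fix $(w,\xi)\in O_{\rho,r+\ell}$ and put $\eta_0=\frac r{r+\ell}\im\xi$, so that $|\im\xi-\eta_0|<\ell$. Decompose $F$ in its second variable by Lemma \ref{lem-freq}, with $k=m$ and $a=\ell$. The pieces belong to $H^\infty(O_{\rho,\rho})$. By Cauchy's theorem, the convolutions that define them can be computed along $\R^m+i\eta_0$. Hence
\[
|F_{\nu,p}(w',\xi')|\le Ce^{-2^p/5}\|F\|_\infty\quad\text{if } w'\in E_\rho,\ \ |\im\xi'-\eta_0-\ell e_\nu|\le\ell/16 .
\]
Apply \eqref{shift} with $\eps=\ell/16$ and with $h$ affine from $\im\xi$ to $\eta_0+\ell e_\nu$. We have $\|h\|_\infty+\eps\le r+2\ell<\rho$ and $\Lambda\le5+256\rho^4$. Therefore $|P^\pi_{t,s}F_{\nu,p}(w,\xi)|\le Ce^{-2^p/5}\|F\|_\infty$. The piece $F_0$ is treated in the same way, with $h(s)=\eta_0$.

Formula \eqref{kernel} involves only real values of $\xi'$, so we can sum over the pieces by dominated convergence. This proves the first bound. The second follows from the Cauchy estimate in $\xi$.
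\end{proof}

\section{Mild solution of Kolmogorov equations}\label{sec-kol}

We now turn to equation \eqref{kolmo}. In this section the constants depend also on $\psi$ and $\phi$.

\begin{hypothesis}\label{hyp-psi}
The function $\psi:[0,T]\times\calc\times\R^{1+m}\to\R$ is Borel, and $\psi(t,\cdot)$ extends holomorphically to $\calc_{\rho_*}\times(\R^{1+m})_{\rho_*}$. On this set $\psi(t,x,0)$ and the first derivative of $\psi(t,\cdot)$ are bounded, uniformly in $t$.
\end{hypothesis}

\begin{hypothesis}\label{hyp-phi}
The function $\phi:\calc\to\R$ satisfies one of the following conditions.
\begin{itemize}
\item[(F1)] It extends to $H^\infty(\calc_{\rho_*})$.
\item[(F2)] It has the form \eqref{special} with $k=m$, $\mu(\{0\})G$ invertible, and $\bar\phi$ bounded and Lipschitz.
\item[(F3)] It has the form \eqref{special} with $k=m$, $\mu(\{0\})G$ invertible, and $\bar\phi$ bounded and Borel; moreover $\sigma$ does not depend on $x$.
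\end{itemize}
\end{hypothesis}

After decreasing $\rho_*$, the second derivative of $\psi$ is bounded too, and under (F1) so are the first two derivatives of $\phi$.

\begin{definition}
A mild solution of \eqref{kolmo} is a bounded Borel function $v$ on $[0,T]\times\calc$ such that $v(t,\cdot)\in C^1(\calc)$ for $t<T$, the function $(T-t)^{1/2}\nabla v$ is bounded, and
\begin{equation}\label{mild}
v(t,x)=P_{t,T}[\phi](x)+\int_t^TP_{t,s}\big[\psi(s,\cdot,v(s,\cdot),\nabla^\sigma v(s,\cdot))\big](x)\,ds .
\end{equation}
\end{definition}

\subsection{Local solutions and a priori estimates for the scheme}

The counterpart of \eqref{mild} for the scheme, with final time $t_*$ and final datum $F$, is
\begin{equation}\label{mild-pi}
U(t)=P^\pi_{t,t_*}F+\int_t^{t_*}P^\pi_{t,s}\big[\psi(s,\cdot,DU(s))\big]\,ds .
\end{equation}
In terms of $V=DU$ it reads $V=V_0+\calk V$, where
\[
V_0(t)=DP^\pi_{t,t_*}F,\qquad \calk V(t)=\int_t^{t_*}DP^\pi_{t,s}\big[\psi(s,\cdot,V(s))\big]\,ds .
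\]
Let $\rho\le\rho_0$ and $\delta\le\rho^2/16$. We say that a continuous function $r:[t_*-\delta,t_*]\to[0,\rho/4]$ is \emph{admissible} if it is positive before $t_*$ and $r(t)\le r(s)+\frac12\sqrt{s-t}$ for $t<s$. Given such an $r$, we consider functions $V(t)$, $t\in[t_*-\delta,t_*)$, that are Borel in $t$ and holomorphic on $O_{\rho,r(t)}$, and all bounds refer to these sets. Suppose that $|\im V|<\rho_*$ and $|\im\tilde V|<\rho_*$. Then Proposition \ref{prop} gives
\begin{equation}\label{K}
|V(t)|\le\frac M{\sqrt{t_*-t}}\ \text{ for all }t\ \Longrightarrow\ |\calk V|\le C(1+M),\qquad\quad |\calk V-\calk\tilde V|\le C\sqrt\delta\,\sup|V-\tilde V| .
\end{equation}

\begin{lemma}\label{lem-loc}
For every $M$ there is $\delta(M)>0$, independent of $\rho$ and $\pi$, with the following property. Let $\delta\le\delta(M)\wedge(\rho^2/16)$, let $r$ be admissible, and let $F\in H^\infty(O_{\rho,r(t_*)})$ be real. Suppose that $|\im V_0|\le\rho_*/4$, and that either
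\begin{itemize}
\item[(i)] $|V_0|\le M$, or
\item[(ii)] $|V_0(t)|\le M(t_*-t)^{-1/2}$ and $|\im\calk V_0|\le\rho_*/4$.
\end{itemize}
Then \eqref{mild-pi} has a real solution on $[t_*-\delta,t_*)$ with $U(t)\in H^\infty(O_{\rho,r(t)})$ and
\[
|DU-V_0|\le C(1+M),\qquad |\im DU|\le\tfrac34\rho_* .
\]
\end{lemma}

\begin{proof}
Under (i) we have $|\calk V_0|\le C(1+M)\sqrt\delta$, so (ii) holds for small $\delta$. Assume (ii). Consider the real functions $V$ at uniform distance at most $\rho_*/4$ from $V_0+\calk V_0$. They form a complete metric space, and they satisfy $|\im V|\le\frac34\rho_*$ and $|V-V_0|\le C(1+M)$. By \eqref{K}, $|\calk V-\calk V_0|\le C(1+M)\sqrt\delta$. So for small $\delta$ the map $V\mapsto V_0+\calk V$ sends this space into itself and is a contraction.
\end{proof}

Between two nodes $\call_t$ has coefficients that do not depend on $\xi$. By Duhamel's principle, the solution of \eqref{mild-pi} therefore satisfies on its domain
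\begin{equation}\label{pde-pi}
\partial_sU+\call_sU+\psi(s,w,DU)=0,\qquad U(t_j-)=U(t_j)\circ J_j .
\end{equation}
The time step in Lemma \ref{lem-loc} is at most of order $\rho^2$. To iterate the lemma we must keep $\im DU$ small without decreasing $\rho$. This is achieved by the following bound on second derivatives, which does not deteriorate as $\rho\to0$.

\begin{lemma}\label{lem-apr}
Assume (F1), and let $N$ in Lemma \ref{lem-conf} be large enough, depending only on the data. Let $t$, $(w,\xi)$, $h$, $\eps$, $\rho$ and $\Lambda$ be as in that lemma, with $t_*=T$, and let $t'\in[t,T]$ and $\eps'>\eps$. Suppose that, for $s\in[t,T]$, $U(s)$ is holomorphic on $E_\rho\times\{|\im\xi'-h(s)|<\eps'\}$ and bounded there uniformly in $s$. Suppose also that $U(T)=\phi$, that $|\im DU(s)|<\rho_*$ for $s\in[t',T)$, and that $U$ solves \eqref{pde-pi} with $\psi$ replaced by $0$ before time $t'$. Then
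\[
|U(t,w,\xi)|+\|\nabla U(t,w,\xi)\|+\|\nabla^2U(t,w,\xi)\|\le e^{C\Lambda}.
\]
The derivatives are taken with respect to $(w,\xi)$, and $C$ depends only on the data.
\end{lemma}

\begin{proof}
Let $\Xi$, $\vartheta$ and $A$ be given by Lemma \ref{lem-conf}, and fix a unit vector $e$ in the complexification of $E\times\R^m$. We use the first two variations $\Xi^{(j)}=(\hat X^{(j)},\xi^{(j)})$ of $\Xi$ in the direction $e$, with $\vartheta$ frozen. For a holomorphic function $f$ put
\[
f^{(0)}=f(\Xi),\qquad f^{(1)}=\nabla f(\Xi)\Xi^{(1)},\qquad f^{(2)}=\nabla f(\Xi)\Xi^{(2)}+\nabla^2f(\Xi)(\Xi^{(1)},\Xi^{(1)}).
\]
The variations start from $\Xi^{(1)}_t=e$ and $\Xi^{(2)}_t=0$. They are updated at the nodes by the same linear maps as $\Xi$. Between the nodes $\hat X^{(j)}$ is constant and $d\xi^{(j)}=b^{(j)}ds+\sigma^{(j)}(dW+\vartheta\,ds)$.

Set $(Y^{(j)},Z^{(j)})=(DU)^{(j)}$ and $\Psi=1_{\{s\ge t'\}}\psi(s,w,DU)$. Then
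\begin{equation}\label{var}
dY^{(j)}=-\Psi^{(j)}ds+Z^{(j)}\cdot(dW+\vartheta\,ds),\qquad Y^{(j)}_T=\phi^{(j)},\qquad j=0,1,2 .
\end{equation}
Indeed, stop the variations when they become large. For small $\zeta$ the process $\Xi+\zeta\Xi^{(1)}+\frac12\zeta^2\Xi^{(2)}$ stays in the domain of $U$, and it solves the equation of $\Xi$ up to terms of order $\zeta^3$. Apply It\^o's formula to $U$ along this process and compare the powers of $\zeta$.

\emph{Forward estimates.} Let $j\in\{1,2\}$, and put $g=0$ if $j=1$ and $g=\|\Xi^{(1)}\|^2$ if $j=2$. Then $|b^{(j)}|+|\sigma^{(j)}|\le C(\|\Xi^{(j)}\|+g)$ and $\|\Xi^{(j)}_s\|\le1+\sup_{[t,s]}|\xi^{(j)}|$. Let $B_s=\sup_{[t,s]}e^{-A}\|\Xi^{(j)}\|$. We estimate the drift by the Cauchy--Schwarz inequality and by $\int_t^se^{2(A-A_s)}dA\le\frac12$, and the stochastic integral by an integration by parts. This gives
\[
B_s\le C+C\Big(\int_t^s(B+g)^2ds'\Big)^{1/2}+2\sup_{[t,s]}\Big|\int_t^\cdot e^{-A}\sigma^{(j)}dW\Big| .
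\]
By the Burkholder and Gronwall inequalities, $\|B_T\|_{L^p}\le C_p(1+\|\sup g\|_{L^p})$ for $p\ge2$. Let $\lambda$ be the constant fixed in the next step. If $N$ is large, \eqref{conf} and H\"older's inequality yield
\begin{equation}\label{fw}
\big\|e^{\lambda A_T}\sup\|\Xi^{(1)}\|\big\|_{L^8}+\big\|e^{\lambda A_T}\sup\|\Xi^{(2)}\|\big\|_{L^4}\le e^{C\Lambda}.
\end{equation}

\emph{Backward estimates.} The drift in \eqref{var} is bounded by $g_j+C|Y^{(j)}|+(C+|\vartheta|)|Z^{(j)}|$, where
\[
g_0=C,\qquad g_1=C\|\Xi^{(1)}\|,\qquad g_2=C\big(\|\Xi^{(2)}\|+\|\Xi^{(1)}\|^2+|Y^{(1)}|^2+|Z^{(1)}|^2\big).
\]
Let $(\mathsf Y,\mathsf Z)=e^{\lambda A}(Y^{(j)},Z^{(j)})$. If $\lambda$ is large, depending only on the Lipschitz constant of $\psi$, It\^o's formula gives
\[
|\mathsf Y_s|^2+\frac12\int_s^T|\mathsf Z|^2ds'\le|\mathsf Y_T|^2+2\sup|\mathsf Y|\int_t^Te^{\lambda A}g_j\,ds'-2\int_s^T\re(\overline{\mathsf Y}\,\mathsf Z)\cdot dW .
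\]
Take $p=8$ if $j\le1$ and $p=4$ if $j=2$. By the Cauchy estimates the derivatives of $U$ are bounded along $\Xi$. So $\sup|\mathsf Y|$ and $\sup|\mathsf Z|$ belong to $L^p$ by \eqref{fw}. We bound $\mathsf Y$ by taking conditional expectations and using Doob's inequality in $L^{p/2}$, and then we bound $\mathsf Z$ by the Burkholder inequality. The result is
\[
\big\|\sup|\mathsf Y|\big\|_{L^p}+\Big\|\Big(\int_t^T|\mathsf Z|^2ds\Big)^{1/2}\Big\|_{L^p}\le C\Big\||\mathsf Y_T|+\int_t^Te^{\lambda A}g_j\,ds\Big\|_{L^p}.
\]
For $j\le1$ the right hand side is at most $e^{C\Lambda}$ by \eqref{fw}. For $j=2$ the same follows from \eqref{fw} and from the case $j=1$. Since $Y^{(j)}_t=\nabla^jU(t,w,\xi)(e,\dots,e)$, polarization concludes the proof.
\end{proof}

\subsection{Analyticity on the whole time interval}

\begin{theorem}\label{th-sem}
Assume Hypotheses \ref{hyp}, \ref{hyp-psi} and \ref{hyp-phi}, and let $T>0$ be arbitrary. Then \eqref{kolmo} has a unique mild solution $v$. For every $t<T$ the function $v(t,\cdot)$ extends holomorphically to a tube around $\calc$, on which $|v|\le C$. The width of the tube and the derivatives of order $j\ge1$ on $\calc$ are as follows:
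\[
\begin{array}{lll}
\text{under (F1):}&\text{width } c,&\|\nabla^jv(t,x)\|\le C^j\,j!\,;\\[1mm]
\text{under (F2):}&\text{width } c\sqrt{T-t},&\|\nabla^jv(t,x)\|\le C^j\,j!\,(T-t)^{(1-j)/2};\\[1mm]
\text{under (F3):}&\text{width } c\,(T-t),&\|\nabla^jv(t,x)\|\le C^j\,j!\,(T-t)^{1/2-j}.
\end{array}
\]
\end{theorem}

\begin{proof}
Define $v(t,x)=Y_t$, where $(Y,Z)$ solves the backward equation
\begin{equation}\label{bsde}
Y_s=\phi(y_T)+\int_s^T\psi(s',y_{s'},Y_{s'},Z_{s'})\,ds'-\int_s^TZ_{s'}\cdot dW_{s'} .
\end{equation}
We use the standard theory of backward equations with Lipschitz generator, see \cite{EPQ}. There is a unique square integrable solution, it depends continuously on the data in $L^2$, and $Y_s=v(s,y_s)$. Moreover $Y$ is bounded and $\int|Z|^2ds$ has all moments. In Steps 1--4 we use the formulation \eqref{red}, and $N$, $\rho_0$ are those of Lemma \ref{lem-apr}.

\emph{Step 1: the scheme under (F1).} Let $\delta$ be small, with $T/\delta$ an integer. Set
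\[
s_l=l\delta,\qquad\rho=4\sqrt\delta,\qquad r(s)=\tfrac12\big(\sqrt\delta+\sqrt{s_{l+1}-s}\big)\quad\text{for }s\in[s_l,s_{l+1}).
\]
Starting from $U(T)=\phi$, we construct by backward induction a real solution of \eqref{pde-pi} such that $|DU(s)|\le C$ and $|\im DU(s)|\le\frac34\rho_*$ on $O_{\rho,r(s)}$ for $s<T$.

Suppose that this has been done on $[s_l,T]$. In particular $U(s_l)\in H^\infty(O_{\rho,\sqrt\delta})$. Define $\tilde U(s)=P^\pi_{s,s_l}U(s_l)$ for $s<s_l$, and $\tilde U(s)=U(s)$ for $s\ge s_l$. Fix $t\in[s_{l-1},s_l)$ and $(w,\xi)\in O_{\rho,r(t)}$. Let $h$ be the piecewise affine path such that $h(t)=\im\xi$, $h(s_l)$ is the projection of $\im\xi$ on the closed ball of radius $\sqrt\delta/2$, and, if $s_l<T$, $h=0$ on $[s_{l+1},T]$. Take $\eps=\sqrt\delta/4$ and $\eps'=\sqrt\delta/2$. Then $\int|\dot h|^2\le\frac12$, $\|h\|_\infty+\eps<\rho$, and
\[
|h(s)|+\eps'\le\sqrt\delta+\sqrt{s_l-s}\quad(t\le s<s_l),\qquad |h(s)|+\eps'\le r(s)\quad(s_l\le s<T).
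\]
By Proposition \ref{prop} and by the induction hypothesis, Lemma \ref{lem-apr} applies to $\tilde U$ with $t'=s_l$. Moreover $\Lambda\le\frac32+2^{12}T\delta\le2$ for small $\delta$.

It follows that $V_0(t)=D\tilde U(t)$ satisfies $|V_0|+\|\nabla V_0\|\le M$ on $O_{\rho,r(t)}$, where $M$ does not depend on $\delta$, $l$ or $\pi$. As $V_0$ is real, $|\im V_0|\le M\rho=4M\sqrt\delta$. We fix $\delta$ so small that, in addition, $\rho\le\rho_0$, $4M\sqrt\delta\le\rho_*/4$ and $\delta\le\delta(M)$. The function $r$, extended by continuity to the right endpoint, is admissible on $[s_{l-1},s_l]$. Lemma \ref{lem-loc}(i) then extends $U$ to $[s_{l-1},s_l)$ with the required bounds.

\emph{Step 2: passage to the limit.} Start the scheme from $(w^t,G^Tw(t))$, with $w$ real. By It\^o's formula, $DU(s,\Xi_s)$ solves the backward equation with generator $\psi(s,\hat X_s,\cdot)$ and final value $\phi(\hat X_T)$. By \eqref{euler}, $U(t,w^t,G^Tw(t))\to v(t,w)$ as $|\pi|\to0$. These functions of $w$ are holomorphic and uniformly bounded on $E_{\sqrt\delta/2}$. Vitali's theorem and the Cauchy estimates give the bounds stated under (F1).

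\emph{Step 3: a change of variables under (F2) and (F3).} Choose $0\le T_1<T_2<T$ such that $|K(0)^{-1}|\Var_{[0,T-T_1]}K\le\frac12$. Let $\chi$ be continuous, with $0\le\chi\le1$, $\chi=0$ before $T_1$ and $\chi=1$ after $T_2$. Define
\[
(S_1w)(s)=w(s)+\chi(s)\,G\big[K(0)^{-1}\Pi w^s-G^Tw(s)\big].
\]
The operator $S_1-I$ is nonanticipative. It maps $E$ into the subspace of the paths $Gf$ with $f=0$ on $[-d,T_1]$, and by \eqref{Pi} its norm on this subspace is at most $\frac12$. So $S_1$ has a bounded nonanticipative inverse.

Let $t\ge T_2$. By \eqref{Pi} again, $S_1X$ solves an equation of the form \eqref{red}, in which $b$ and $\sigma$ are composed with $S_1^{-1}$ and multiplied by $K(0)^{-1}K(T-s)$. This matrix is within distance $\frac12$ of the identity, so all our assumptions are preserved. Moreover $\Pi X=K(0)G^T(S_1X)(T)$. For $t$ close to $T$ we may therefore assume that the final datum is $\bar\phi(G^TX(T))$, and in the scheme we take $F=\bar\phi(\xi)$.

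\emph{Step 4: the solution near the final time.} Put $\ell=\sqrt{T-t}$, and assume $\ell\le\rho_0/4$. The two identities below follow from It\^o's formula at real points, and by analytic continuation elsewhere.

Under (F2), let $f$ be the convolution of $\bar\phi$ with the centered Gaussian density of covariance $\ell^2I$. Then $|\bar\phi-f|\le C\ell$ on $\R^m$, while $|f|+|\nabla f|\le C$ and $|\nabla^2f|\le C/\ell$ on $(\R^m)_\ell$. By Proposition \ref{prop}, the function
\[
P^\pi_{t,T}\bar\phi-f=P^\pi_{t,T}[\bar\phi-f]+\int_t^TP^\pi_{t,s}[\call_sf]\,ds
\]
is bounded by $C\ell$ on $O_{\rho_0,\ell}$. Hence $|V_0(t)|\le C$ on $O_{\rho_0,\ell/2}$. By the Schwarz lemma there is $\alpha\in(0,1)$ such that $|\im V_0(t)|\le\rho_*/4$ on $O_{\alpha\rho_0,\alpha\ell/2}$. So Lemma \ref{lem-loc}(i) applies with $\rho=\alpha\rho_0$ and $r(t)=\frac\alpha2\sqrt{T-t}$.

Under (F3), let $f(t,\cdot)$ be the convolution of $\bar\phi$ with the centered Gaussian density of covariance $\int_t^T\sigma\sigma^Tds$. Then $|\nabla^jf(t,\cdot)|\le C\ell^{-j}$ on $(\R^m)_\ell$ for $j\le2$, and
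\[
V_0(t)=Df(t)+\int_t^TDP^\pi_{t,s}\big[b(s,\cdot)\cdot\nabla f(s,\cdot)\big]\,ds .
\]
By Proposition \ref{prop} the integral is bounded on $O_{\rho_0,\ell/2}$ by $C\int_t^T(s-t)^{-1/2}(T-s)^{-1/2}ds\le C$. Since $\sigma$ is real, $|\im Df(t,\xi)|\le C|\im\xi|/\ell^2$. Thus $|V_0(t)|\le C/\ell$ and, by the Schwarz lemma, $|\im V_0(t)|\le\rho_*/4$ on $O_{\alpha\rho_0,\alpha\ell^2/2}$ for small $\alpha$. By \eqref{K}, $\calk V_0$ is bounded on these sets for $t$ close to $T$. A second use of the Schwarz lemma gives $|\im\calk V_0|\le\rho_*/4$, after decreasing $\alpha$. So Lemma \ref{lem-loc}(ii) applies with $\rho=\alpha\rho_0$ and $r(t)=\frac\alpha2(T-t)$.

In both cases we obtain a solution $U$ on an interval $[T-\delta,T)$ that does not depend on $\pi$. It is uniformly bounded, by \eqref{mild-pi} and Proposition \ref{prop}. On $O_{\rho/2,r(t)}$ we have $\|\nabla_wU\|\le C$ by the Cauchy estimate. On the same set $|\nabla_\xi U|\le C$ under (F2), and $|\nabla_\xi U|\le C/\ell$ under (F3).

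We pass to the limit as in Step 2. For real initial points, \eqref{mild-pi} and martingale convergence show that $U(s,\Xi_s)\to\bar\phi(\xi_T)$ as $s\to T$. We also need that $\bar\phi(\xi_T)\to\bar\phi(G^TX(T))$ in $L^2$ as $|\pi|\to0$. Under (F2) this is clear. Under (F3), the Girsanov theorem shows that $\xi_T$ and $G^TX(T)$ have densities with respect to a fixed Gaussian measure, and that these densities are bounded in $L^2$ uniformly in $\pi$. It is then enough to approximate $\bar\phi$ by bounded continuous functions in $L^4$ of that measure.

By Vitali's theorem, for $t\in[T-\delta,T)$ the function $v(t,\cdot)$ is bounded and holomorphic on a tube of width $cr(t)$. Its gradient there is bounded by $C$ under (F2) and by $C/\ell$ under (F3). The Cauchy estimates for the gradient give the stated bounds for these values of $t$. For $t\le T-\delta$ we apply Steps 1 and 2 to the original equation, with final time $T-\delta$ and final datum $v(T-\delta,\cdot)$, which satisfies (F1).

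\emph{Step 5: existence and uniqueness of the mild solution.} We use \cite[Theorem 3.1]{FMT}. It holds for delay equations with continuous coefficients that are Lipschitz and $C^1$ in $x$. It states that if $f$ is Borel on $[0,T']\times\calc$ and $C^1$ in $x$, with $f$ and $\nabla f$ bounded, then for $T''<T'$ the joint quadratic variation of $f(s,y_s)$ and $W$ on $[t,T'']$ is $\int_t^{T''}\nabla^\sigma f(s,y_s)\,ds$. Applied to $v$, with any $T'<T$, it gives
\begin{equation}\label{Z}
Z_s=\nabla^\sigma v(s,y_s)\qquad\text{a.s., for a.e. }s .
\end{equation}
Taking expectations in \eqref{bsde} we get \eqref{mild}.

Conversely, let $\tilde v$ be a mild solution. By the Markov property, $\tilde v(s,y_s)+\int_t^s\psi(s',y_{s'},\tilde v,\nabla^\sigma\tilde v)\,ds'$ is a bounded martingale. By the same theorem, the integrand in its representation is $\nabla^\sigma\tilde v(s,y_s)$. So $(\tilde v,\nabla^\sigma\tilde v)(s,y_s)$ solves \eqref{bsde}, and $\tilde v=v$.
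\end{proof}

Theorem \ref{th-sem} does not cover a merely Borel final datum together with a diffusion coefficient that depends on $x$. We treat this combination only for the linear equation and, below, for the quadratic Hamiltonian.

\section{Application to control}\label{sec-con}

Consider the controlled equation and the cost
\begin{equation}\label{contr}
dy(s)=Ly_s\,ds+G\big[b(s,y_s)\,ds+\sigma(s,y_s)\big(u(s)\,ds+dW_s\big)\big],\qquad y_t=x,
\end{equation}
\[
J(t,x,u)=\E\Big[\int_t^Tg(s,y_s,u(s))\,ds+\phi(y_T)\Big].
\]
The admissible controls are the predictable processes with values in a compact set $\calu\subset\R^m$, and $g$ is bounded and continuous. The Hamilton--Jacobi--Bellman equation is \eqref{kolmo} with
\begin{equation}\label{ham}
\psi(t,x,z)=\min_{u\in\calu}\{g(t,x,u)+z\cdot u\}.
\end{equation}
For example, let $g_0$ be as in Theorem \ref{th-lin}. If $\calu$ is the unit ball and $g=g_0-\sqrt{1-|u|^2}$, then $\psi=g_0-\sqrt{1+z\cdot z}$. An entropy penalized choice among finitely many actions $u_i$ leads to $\psi=g_0-\log\sum_ie^{-z\cdot u_i}$. Both functions satisfy Hypothesis \ref{hyp-psi}.

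\begin{theorem}
Assume Hypotheses \ref{hyp} and \ref{hyp-phi}, and let the Hamiltonian \eqref{ham} satisfy Hypothesis \ref{hyp-psi}. Then the function $v$ of Theorem \ref{th-sem} is the value function. For $s<T$ the feedback
\[
\Upsilon(s,x)=\nabla_z\psi\big(s,x,\nabla^\sigma v(s,x)\big)
\]
takes values in $\calu$ and is real analytic in $x$. The closed loop equation, that is \eqref{contr} with $u(s)=\Upsilon(s,y_s)$, has a unique strong solution. The corresponding control is the only optimal one, up to null sets.
\end{theorem}

\begin{proof}
If $u$ is a minimizer in \eqref{ham}, the affine function $z'\mapsto g(t,x,u)+z'\cdot u$ touches $\psi(t,x,\cdot)$ from above at $z$. So the only minimizer is $\nabla_z\psi(t,x,z)$.

Since $\nabla_0v$ is a bounded linear function of $\nabla v$, Theorem \ref{th-sem} shows that $\Upsilon(s,\cdot)$ is analytic, and Lipschitz uniformly for $s\le T'<T$. The closed loop equation thus has a unique strong solution on $[t,T)$. As $\Upsilon$, $b$ and $\sigma$ are bounded, this solution extends continuously to $T$.

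Let $u$ be admissible. By the Girsanov theorem, $\tilde W=W+\int_t^\cdot u\,ds$ is a Wiener process under an equivalent probability, and the two densities have all moments. Under this probability the solution of \eqref{contr} solves \eqref{sde} driven by $\tilde W$. Hence \eqref{bsde} and \eqref{Z} hold with $\tilde W$ in place of $W$, and $\int|Z|^2ds$ is integrable under both probabilities. Taking expectations under the original one, we get the fundamental relation
\[
J(t,x,u)=v(t,x)+\E\int_t^T\big[g(s,y_s,u(s))+Z_s\cdot u(s)-\psi(s,y_s,Z_s)\big]\,ds .
\]
The integrand is nonnegative, and it vanishes exactly when $u(s)=\Upsilon(s,y_s)$.
\end{proof}

For a quadratic cost of the control, all the restrictions in Hypothesis \ref{hyp-phi} on the special function can be dropped.

\begin{theorem}
Assume Hypothesis \ref{hyp}. Let $g=g_0+\frac12|u|^2$, with $g_0$ as in Theorem \ref{th-lin}, and let all square integrable predictable controls with values in $\R^m$ be admissible. Let $\phi=\bar\phi\circ\calp$, where $\bar\phi$ is bounded and Borel and $\calp$ is any map of the form \eqref{special} with $q_{T-t}>0$. Then the value function $v(t,\cdot)$ is real analytic on $\calc$, and
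\[
\|\nabla^jv(t,x)\|\le C^j\,j!\;\omega_{T-t}^{\,j},\qquad j\ge1 .
\]
\end{theorem}

\begin{proof}
The Bou\'e--Dupuis formula \cite{BD} states that
\[
-\log\E\,e^{-F(W)}=\inf_u\E\Big[F\Big(W+\int_t^\cdot u\,ds\Big)+\frac12\int_t^T|u|^2ds\Big]
\]
for every bounded Borel functional $F$. Therefore
\[
e^{-v(t,x)}=\E\exp\Big(-\int_t^Tg_0(s,y_s)\,ds-\phi(y_T)\Big),
\]
where $y$ solves \eqref{sde}. By Theorem \ref{th-lin}, this function is holomorphic and bounded by $C$ on a tube of width $c/\omega_{T-t}$. On $\calc$ it is bounded below by a positive constant. By the Schwarz lemma the same is true of its real part on the tube, after decreasing $c$. Its logarithm is then bounded and holomorphic there, and the Cauchy estimates conclude the proof.
\end{proof}

\end{document}
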